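\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
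\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\parindent0mm

\title{Trivial Chern classes without nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf MSC 2020:} 14M25, 14J60, 14C17, 22E46, 13J30.
\hfill\newline
{\bf Key words:} equivariant Chern classes, nef divisors, non-projective varieties, positive Laurent polynomials, toric vector bundles}

\begin{abstract}
By a theorem of Payne, a complete toric variety which carries a nontrivial toric vector bundle of rank at most three with trivial equivariant Chern class maps nonconstantly to a projective variety. We show that this fails in higher rank, already for direct sums of line bundles on a smooth threefold.

The counterexample comes from a general theorem. On any complete toric variety, a toric vector bundle with trivial equivariant second Chern character is a direct summand of a toric vector bundle whose total equivariant Chern class is trivial.
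\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Intro}
Let $X$ be a complete toric variety over an algebraically closed field, with torus $T$, character lattice $M$ and fan $\Sigma$. A {\em toric vector bundle} on $X$ is a locally free sheaf $\CE$ of finite rank together with a $T$-linearisation. Its fibre over the fixed point of a maximal cone $\sigma$ is a representation of $T$, and so determines a multiset of weights in $M$. These multisets are the equivariant Chern roots of $\CE$. If they do not depend on $\sigma$, then the total equivariant Chern class $c^T(\CE)$ is that of a free sheaf, and one says that $\CE$ has {\em trivial Chern class}.

\medskip

Such a bundle need not be free. The standard examples come from positivity.

\begin{example}
\label{exam:Nef}
Let $\CL$ be a nontrivial nef toric line bundle on $X$. It is globally generated, so that we have an equivariant exact sequence
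\[
0\to\mathcal K\to H^0(X,\CL)\otimes\CO_X\to\CL\to0 .
\]
Then $\mathcal K\oplus\CL$ has trivial Chern class but is not free. For $\CL=\CO_{\PP^1}(1)$ we get $\CO_{\PP^1}(-1)\oplus\CO_{\PP^1}(1)$.
\end{example}

A complete toric variety may have no nontrivial nef line bundle at all, even if it is smooth~\cite{FP}. This article is about what happens then.

\subsection{Varieties without nef divisors}
\label{subsec:IntroNef}
Bundles with trivial Chern class arose in Payne's work~\cite{Pay09} on the existence of nontrivial vector bundles on complete varieties; see also~\cite{PS} for that problem. They require a separate argument, since they are exactly the bundles which Chern classes cannot tell from free ones. Payne proved that a nontrivial toric vector bundle of rank at most $3$ with trivial Chern class is, up to a character, pulled back from $\PP^1$ or from one of finitely many projective toric surfaces. In particular, $X$ then has a nontrivial nef line bundle.

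\medskip

Recently, Cristancho~\cite{Cri} proved a pull-back theorem in any rank for bundles whose Chern roots are affinely independent, and showed that this hypothesis cannot be dropped from his theorem. He deduced the existence of a nonconstant map to projective space in rank $4$, again for affinely independent roots~\cite[Theorem 1.4]{Cri}.

\medskip

These results leave open whether the converse of Example~\ref{exam:Nef} holds in general. Does a nontrivial toric vector bundle with trivial Chern class always force a nontrivial nef line bundle? We show that the answer is no.

\begin{theorem}
\label{thm:IntroCounter}
In every dimension $n\geq3$ there is a smooth complete toric variety $X$ such that
\begin{enumerate}
\item[{\rm(i)}] every nef line bundle on $X$ is trivial, so that every morphism from $X$ to a projective variety is constant;
\item[{\rm(ii)}] $X$ carries a direct sum of toric line bundles which has trivial Chern class and is not free.
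\end{enumerate}
\end{theorem}

Complete toric surfaces are projective, so the bound on $n$ is optimal. The construction is given in Section~\ref{sec:Example}.

\subsection{The second Chern character}
\label{subsec:IntroCh}
If $\CE$ has trivial Chern class, then in particular the sum of the squares of its weights at $\sigma$ does not depend on $\sigma$. We express this much weaker condition by saying that $\ch_2^T(\CE)$ is trivial. Our main result is that, up to adding summands, there is no other condition.

\begin{theorem}
\label{thm:IntroMain}
Let $\CE$ be a toric vector bundle on a complete toric variety. If $\ch_2^T(\CE)$ is trivial, then there is a toric vector bundle $\CF$ such that $\CE\oplus\CF$ has trivial Chern class. If $\CE$ is a direct sum of toric line bundles, then $\CF$ can be chosen to be one as well.
\end{theorem}

The variety may be singular and non-projective, and $\CF$ is built from Schur functors of $\CE$; see Theorem~\ref{thm:Main}. For simplicial fans, we obtain a criterion in terms of the rational Chow ring: if some classes $D_1,\ldots,D_s$ span $\Pic(X)_\Q$ and satisfy $\sum D_j^2=0$, then {\em every} toric vector bundle is a summand of one with trivial Chern class (Proposition~\ref{prop:Simplicial}). Theorem~\ref{thm:IntroCounter} is thereby reduced to a single quadratic identity on a fan with six rays.

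\medskip

A non-equivariant version of this problem has been studied in topology. There one asks whether a sum of complex line bundles has a stable inverse of the same kind. Lannes treated simply connected four-manifolds, and Solomadin~\cite{Sol} gave a criterion for quasitoric manifolds which involves forms of all degrees on $H^2$. Sums of squares in $H^4$ also appear in the work of DeVito and Gonz\'alez-\'Alvaro~\cite{DG} on biquotients. In these settings one deals with a convex cone in a finite-dimensional space. In ours, the cone lives in a module over the Laurent polynomial ring $\R[M]$.

\medskip

To handle it, we test positivity at the points of the positive real torus and in the directions at infinity. This strategy is familiar from the work of Handelman~\cite{Han} and of Einsiedler, Mouat and Tuncel~\cite{EMT}, and we use a compactness argument of Bieri and Strebel~\cite{BS}. The hypothesis on $\ch_2^T$ enters twice. Through the Cauchy--Schwarz inequality, it produces representations whose characters concentrate on prescribed fixed points. It also forces any functional separating our cone from its negative to give harmonic polynomials, to which Liouville's argument applies.

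\section{Toric geometry}
\label{sec:TG}
We fix notation and collect some standard facts; our general reference is~\cite{CLS}. Let $N$ be the lattice dual to $M$, and $n$ its rank. Throughout,
\[
\Sigma\ \text{\bf is a complete fan in }N_\R ,
\]
and $\Sigma(n)$ denotes its set of maximal cones.

\subsection{Line bundles}
\label{subsec:LB}
Let $\PL(\Sigma)$ be the group of continuous functions $\psi\colon N_\R\to\R$ which agree on every $\sigma\in\Sigma(n)$ with some $\psi_\sigma\in M$. If $v_\varrho$ is the primitive generator of a ray $\varrho$ and $D_\varrho$ the corresponding prime divisor, we put
\[
\CO(\psi):=\CO_X\Big(\sum_\varrho\psi(v_\varrho)D_\varrho\Big).
\]
This identifies $\PL(\Sigma)$ with the group of toric line bundles, and $\Pic(X)$ with the torsion-free group $\PL(\Sigma)/M$. With this sign convention, $\CO(\psi)$ is nef if and only if $\psi$ is convex, that is, subadditive.

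\medskip

If a line bundle on $X$ is a direct summand of a free sheaf, then both it and its dual are globally generated, so it is trivial. Hence a bundle with a summand $\CO(\psi)$, $\psi\notin M$, is not free, even after forgetting the linearisation.

\subsection{Equivariant Chern classes}
\label{subsec:Chern}
Let $\CE$ be a toric vector bundle of rank $r$. Over the affine chart of $\sigma\in\Sigma(n)$ it is equivariantly isomorphic to $\bigoplus_{j=1}^r\CO(u_{\sigma,j})$ for a unique multiset of {\em weights} $u_{\sigma,j}\in M$, see~\cite{Kly}. By~\cite{Pay06}, the equivariant Chow cohomology of $X$ is the ring of integral conewise polynomial functions on $\Sigma$, and
\[
c^T(\CE)|_\sigma=\prod_{j=1}^r(1+u_{\sigma,j}),\qquad
2\ch_2^T(\CE)|_\sigma=\sum_{j=1}^r u_{\sigma,j}^2 .
\]
A class is called {\em trivial} if it is a global polynomial. By unique factorisation, $c^T(\CE)$ is trivial if and only if the multiset of weights is independent of $\sigma$. Equivalently, the {\em local character}
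\[
\sum_{j=1}^r x^{u_{\sigma,j}}\in\Z[M]
\]
is independent of $\sigma$.

\subsection{Schur functors}
\label{subsec:Schur}
By a {\em block group} we mean a group of block diagonal matrices
\[
G=\GL_{r_1}(\C)\times\ldots\times\GL_{r_m}(\C)\subseteq\GL_r(\C),\qquad r=r_1+\ldots+r_m .
\]
Its weights and coweights are both identified with $\Z^r$ by means of the standard inner product $\langle\cdot\,,\cdot\rangle$. The Weyl group $W$ permutes the coordinates within each block, and a vector in $\R^r$ is {\em dominant} if its coordinates are non-increasing within each block. For a dominant $\mu\in\Z^r$ we write $s_\mu$ for the character of the irreducible representation of highest weight $\mu$. The $s_\mu$ form a basis of the $W$-invariant Laurent polynomials.

\medskip

Suppose that $\CE=\CE_1\oplus\ldots\oplus\CE_m$ with toric vector bundles $\CE_j$ of rank $r_j$. Taking tensor products of Schur functors of the $\CE_j$ and of powers of their determinants, we obtain for each dominant $\mu$ a toric vector bundle $S_\mu(\CE)$ with local characters
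\[
s_\mu(x^{u_{\sigma,1}},\ldots,x^{u_{\sigma,r}}),
\]
where the weights are listed block by block. This holds in any characteristic. Each $\CE_j$ is of the form $S_\mu(\CE)$. If all the $\CE_j$ are line bundles, then so are all the $S_\mu(\CE)$.

\section{Complements}
\label{sec:Compl}
We call a toric vector bundle $\CF$ a {\em complement} of $\CE$ if $\CE\oplus\CF$ has trivial Chern class. A toric vector bundle is {\em split} if it is a direct sum of toric line bundles.

\subsection{Existence}
The following is the precise form of Theorem~\ref{thm:IntroMain}. We defer its proof to Section~\ref{sec:Proof}.

\begin{theorem}
\label{thm:Main}
Let $\CE=\CE_1\oplus\ldots\oplus\CE_m$ be a direct sum of toric vector bundles on a complete toric variety. If $\ch_2^T(\CE)$ is trivial, then $\CE$ has a complement which is a finite direct sum of bundles of the form $S_\mu(\CE)\otimes\CO(u)$ with $u\in M$.
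\end{theorem}

Since a direct summand of a free sheaf on $X$ is free, we get the

\begin{corollary}
\label{coro:Ch2}
A toric vector bundle has a complement if and only if it is a direct summand of a toric vector bundle with trivial $\ch_2^T$. In particular, $X$ carries a non-free toric vector bundle with trivial Chern class if and only if it carries one with trivial $\ch_2^T$.
\end{corollary}

\begin{example}
The hypothesis of Theorem~\ref{thm:Main} cannot be omitted. On $\PP^2$, the second Chern character of $\CO(1)\oplus\bigoplus_j\CO(d_j)$ has degree $(1+\sum d_j^2)/2>0$. Hence $\CO(1)$ has no split complement, although it has a complement by Example~\ref{exam:Nef}.
\end{example}

\subsection{Simplicial fans}
For a simplicial fan, the ring of rational conewise polynomials is generated by $P:=\PL(\Sigma)\otimes\Q$. Its quotient by the ideal generated by $M$ is the rational Chow ring $A^\bullet(X)_\Q$, see~\cite[Chapter 12]{CLS}.

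\begin{proposition}
\label{prop:Simplicial}
Let $X$ be complete and simplicial. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] Every toric line bundle on $X$ has a split complement.
\item[{\rm(ii)}] There are classes $D_1,\ldots,D_s$ spanning $\Pic(X)_\Q$ with $\sum_jD_j^2=0$ in $A^2(X)_\Q$.
\end{enumerate}
If they hold, then every toric vector bundle on $X$ has a complement.
\end{proposition}

\begin{proof}
Assume (i). Take toric line bundles whose classes span $\Pic(X)$, and add split complements for each of them. The second Chern character of the sum vanishes, which gives (ii).

\medskip

Now assume (ii), and lift $D_j$ to $\psi_j\in P$. Since $P$ is spanned by $M$ and the $\psi_j$, we have
\[
\sum_j\psi_j^2=2\sum_j m_j\psi_j+q_0
\]
with $m_j\in M_\Q$ and a global quadratic form $q_0$. Replacing $\psi_j$ by $\psi_j-m_j$, we may assume that $\sum\psi_j^2$ is a global polynomial. After adjoining a basis of $M$ to the $\psi_j$ we may further assume that they span $P$. Then $Q:=\sum\psi_j\otimes\psi_j\in\Sym^2P$ is a positive definite form on the dual of $P$.

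\medskip

Let $\CE$ be a toric vector bundle, and choose $Q'\in\Sym^2P$ whose image under multiplication is the function $2\ch_2^T(\CE)$. For a large integer $t$, the rational form $tQ-Q'$ is positive definite. It is therefore a finite sum $\sum\varphi_l\otimes\varphi_l$ with $\varphi_l\in P$. If $c>0$ is an integer with $c\varphi_l\in\PL(\Sigma)$ for all $l$, then
\[
2\ch_2^T\Big(\CE^{\oplus c^2}\oplus\bigoplus_l\CO(c\varphi_l)\Big)=c^2t\sum_j\psi_j^2
\]
is trivial. By Theorem~\ref{thm:Main}, $\CE$ has a complement, which can be chosen split if $\CE$ is a line bundle.
\end{proof}

\section{A threefold without nef divisors}
\label{sec:Example}
In this section we deduce Theorem~\ref{thm:IntroCounter} from Theorem~\ref{thm:Main}. We let $N=\Z^3$ and read indices modulo $3$.

\subsection{The fan}
Let $a_1,a_2,a_3$ be the standard basis and
\[
b_1=(-1,-2,1),\qquad b_2=(1,-1,-2),\qquad b_3=(-2,1,-1).
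\]
Consider the eight cones spanned by one vector from each of the pairs $\{a_i,b_i\}$. By the theorem of Samelson, Thrall and Wesler~\cite{STW}, such cones form a complete simplicial fan if all principal minors of the matrix with columns $-b_1,-b_2,-b_3$ are positive. Here the principal minors of size one, two and three are $1$, $3$ and $14$, respectively. We denote the resulting fan by $\Sigma_0$ and its toric variety by $X_0$. It is a twisted octahedron in the manner of Sch\"onhardt's polyhedron.

\medskip

We shall use the relations
\begin{equation}
\label{eq:Rel}
b_i+a_i+2a_{i+1}=a_{i+2}\qquad\text{and}\qquad b_i+3a_i=2b_{i+1}+5a_{i+2},
\end{equation}
as well as the three two-dimensional cones $\tau_i\in\Sigma_0$ spanned by $b_{i+1}$ and $a_{i+2}$. The next lemma uses a cycle of inequalities of the same kind as in~\cite{FP}.

\begin{lemma}
\label{lem:NoConvex}
A convex, positively homogeneous function $h\colon\R^3\to\R$ which is linear on each of $\tau_1,\tau_2,\tau_3$ is linear.
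\end{lemma}

\begin{proof}
Subtracting a linear function, we may assume $h(a_i)=0$ for all $i$. By subadditivity, the first relation in~\eqref{eq:Rel} gives $h(b_i)\geq0$. The second, together with linearity on $\tau_i$, gives $h(b_i)\geq2h(b_{i+1})$. Hence $h(b_i)\geq8h(b_i)$, so $h(b_i)=0$.

The six vectors $a_i$, $b_i$ positively span $\R^3$, so $h\leq0$ everywhere. As $h(v)+h(-v)\geq0$ for all $v$, we conclude that $h=0$.
\end{proof}

\subsection{The quadratic relation}
Let $f_i$ and $g_i$ be the conewise linear functions on $\Sigma_0$ which equal $1$ at $a_i$ and at $b_i$, respectively, and vanish at the other five generators. The standard coordinates on $\R^3$ are then
\[
z_i=f_i-g_i+g_{i+1}-2g_{i+2}.
\]
Put
\[
\ell_i:=z_{i+1}+z_{i+2}-z_i\in M,\qquad \eta_i:=g_{i+1}+g_{i+2},\qquad\psi_i:=\ell_i+2\eta_i .
\]

\begin{lemma}
\label{lem:Quadric}
We have $\psi_1^2+\psi_2^2+\psi_3^2=\ell_1^2+\ell_2^2+\ell_3^2$, and no $\psi_i$ is linear.
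\end{lemma}

\begin{proof}
No cone contains both $a_i$ and $b_i$, so $f_ig_i=0$. Substituting $f_i=z_i+g_i-g_{i+1}+2g_{i+2}$ yields
\[
0=2\sum_if_ig_i=2\sum_iz_ig_i+2\sum_ig_i^2+2\sum_ig_ig_{i+1}=\sum_i\ell_i\eta_i+\sum_i\eta_i^2 .
\]
Multiplying by $4$ and adding $\sum\ell_i^2$ gives the identity. The function $\eta_i$ vanishes on the positive orthant but not at $b_{i+1}$, so it is not linear.
\end{proof}

\begin{remark}
The map $(\psi_1,\psi_2,\psi_3)$ is an isometry on every cone of $\Sigma_0$ for the metric $\sum\ell_i^2$. It folds $\R^3$ along the walls of the fan. By Lemma~\ref{lem:NoConvex}, these walls do not contain the bend locus of any nonlinear convex function.
\end{remark}

\subsection{The varieties}

\begin{proof}[Proof of Theorem~\ref{thm:IntroCounter}]
The maximal cones of $\Sigma_0$ have multiplicities $1$, $3$ and $14$, so $42\psi_i\in\PL(\Sigma_0)$. By Lemma~\ref{lem:Quadric}, the split bundle $\CE=\bigoplus_{i=1}^3\CO(42\psi_i)$ on $X_0$ has trivial $\ch_2^T$. By Theorem~\ref{thm:Main}, it has a split complement $\CF$.

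\medskip

Every fan has a smooth refinement which contains all its smooth cones~\cite[Theorem 11.1.9]{CLS}. Let $X_3$ be the toric variety of such a refinement of $\Sigma_0$. The cones $\tau_i$ are smooth, since $a_i,b_{i+1},a_{i+2}$ is a basis of $N$. They are therefore not subdivided, and Lemma~\ref{lem:NoConvex} shows that every nef line bundle on $X_3$ is trivial. The pull-back of $\CE\oplus\CF$ to $X_3$ is split and has trivial Chern class. It is not free because $\psi_1$ is not linear. This settles the case $n=3$.

\medskip

For $n\geq3$ we define inductively
\[
p\colon X_{n+1}:=\PP(\CO\oplus\CL)\to X_n,
\]
where $\CL$ is a toric line bundle on $X_n$ with nonzero class in $\Pic(X_n)$. If $\CO(t)\otimes p^*\CL'$ is nef, then so are its restrictions $\CL'$ and $\CL'\otimes\CL^{t}$ to the two toric sections. Both are trivial by induction, whence $t=0$. So $X_{n+1}$ satisfies (i). As $p^*$ is injective on Picard groups, pulling back our bundle gives (ii).
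\end{proof}

\begin{remark}
The classes of $\psi_1,\psi_2,\psi_3$ span $\Pic(X_0)_\Q$. By Proposition~\ref{prop:Simplicial}, every toric vector bundle on $X_0$ has a complement, although $X_0$ has no nontrivial nef line bundle.
\end{remark}

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}
The fan plays no further role, and we first restate the theorem as an assertion about a convex cone of Laurent polynomials. We then prove it by induction. The inductive hypothesis reduces the problem to a finite-dimensional one (Subsection~\ref{subsec:Lower}). If the assertion failed, there would then be a positive functional supported at a single point, and we show that none exists (Subsection~\ref{subsec:Funct}).

\subsection{Systems}
\label{subsec:Systems}

\begin{definition}
A {\em system} consists of a block group $G\subseteq\GL_r(\C)$, a lattice $N$ with dual $M$, and a nonempty finite family of homomorphisms
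\[
\pi_i=(u_{i,1},\ldots,u_{i,r})\colon N\to\Z^r,\qquad i\in I,
\]
such that the quadratic form $q(z):=\langle\pi_i(z),\pi_i(z)\rangle$ does not depend on $i$.
\end{definition}

Let $A=\R[M]$, and let $A_+$ be the set of elements with nonnegative coefficients. We embed $A$ diagonally into $A^I$. For a dominant $\mu\in\Z^r$ we set
\[
[\mu]:=\big(s_\mu(x^{u_{i,1}},\ldots,x^{u_{i,r}})\big)_{i\in I}\in A^I ,
\]
so that $[0]=1$, and we define
\[
R:=\sum_\mu A\cdot[\mu],\qquad R_+:=\sum_\mu A_+\cdot[\mu],\qquad C:=R_++A .
\]
Being a submodule of $A^I$, the $A$-module $R$ is finitely generated. The set $C\subseteq R$ is a convex cone which is stable under multiplication by monomials. None of these objects changes if we compose some $\pi_i$ with an element of $W$.

\begin{proposition}
\label{prop:Cone}
For every system we have $C=R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, assuming Proposition~\ref{prop:Cone}]
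The weights of $\CE$ define a system with $I=\Sigma(n)$, precisely because $\ch_2^T(\CE)$ is trivial. The local characters of $\CE$ form an element $\xi\in R$. As $-\xi\in C$, there is a finite sum
\[
\xi+\sum_{u,\mu}c_{u,\mu}\,x^u[\mu]\in A\qquad\text{with real }c_{u,\mu}\geq0 .
\]
Membership in $A$ imposes finitely many linear equations with integer coefficients on the $c_{u,\mu}$ which occur. We may therefore choose the $c_{u,\mu}$ rational. If $c>0$ is a common denominator, then
\[
\CE^{\oplus(c-1)}\oplus\bigoplus_{u,\mu}\big(S_\mu(\CE)\otimes\CO(u)\big)^{\oplus c\cdot c_{u,\mu}}
\]
is a complement of the required form.
\end{proof}

\subsection{Localisation}
\label{subsec:Local}
Fix a system and a vector $v\in N_\R$, which need not be rational. We use $v$ in two ways.
\begin{itemize}
\item It defines a real grading of $A$ and $A^I$ in which $x^u$ has degree $u(v)$. We write $\deg_v\xi$ for the largest degree occurring in $\xi$, with $\deg_v0=-\infty$.

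\smallskip

\item Regarding $x^u$ as the function $z\mapsto e^{u(z)}$ on $N_\C$, we may consider elements of $A$ as holomorphic functions near $v$.
\end{itemize}

\subsubsection{Subsystems}
Partition $I$ into {\em classes} $Z$ according to the $W$-orbit of $\pi_i(v)$. After composing the $\pi_i$ with elements of $W$, we may assume that
\[
\pi_i(v)=y_Z\quad\text{for all }i\in Z,\text{ with }y_Z\in\R^r\text{ dominant}.
\]
The vectors $y_Z$ are distinct, and they all have the same length. The centraliser $G_Z\subseteq G$ of the diagonal matrix $y_Z$ is again a block group, with Weyl group $W_Z$ and characters $s^Z_\mu$. Thus
\[
\big(G_Z,N,(\pi_i)_{i\in Z}\big)
\]
is a system. We write $[\mu]_Z$, $R_Z$ and $R_{Z,+}$ for the objects attached to it, and view $A^Z$ inside $A^I$ by extension by zero.

\medskip

The module $R_Z$ is generated by the pull-backs of all $W_Z$-invariant Laurent polynomials. It is therefore an $A$-algebra, and it contains $\xi|_Z$ for every $\xi\in R$. It also contains
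\[
D_Z:=\Big(\prod_\alpha\big(1-x^{-\langle\alpha,\pi_i(\cdot)\rangle}\big)\Big)_{i\in Z},
\]
where $\alpha$ runs through the roots of $G$ with $\langle\alpha,y_Z\rangle>0$. These are the positive roots of $G$ which are not roots of $G_Z$.

\medskip

All components of an element $\zeta\in R_Z$ have the same value at $v$, which we denote by $\zeta(v)$. Note that $D_Z(v)>0$. Finally, $[\mu]_Z$ is homogeneous of degree $\langle\mu,y_Z\rangle$, because $y_Z$ is central for $G_Z$. Hence $R_Z$ and $R_{Z,+}$ are closed under taking homogeneous parts.

\subsubsection{Concentration on a class}
Here is the first use of the quadratic form $q$.

\begin{lemma}
\label{lem:Peak}
Let $Z$ be a class, and let $\mu\in\Z^r$ be dominant for $G_Z$. There are elements $\xi_t\in R_+$, defined for all large integers $t$, such that
\begin{enumerate}
\item[{\rm(i)}] $\deg_v\big(\xi_t-[\mu]_Z\big)<\langle\mu,y_Z\rangle$;
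\item[{\rm(ii)}] as $t\to\infty$, the $\xi_t$ converge to $[\mu]_Z/D_Z$, extended by zero, uniformly on a neighbourhood of $v$ in $N_\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq N_\R$ be the set of all $v'$ such that $\pi_i(v')$ is $W_Z$-invariant and independent of $i\in Z$. This is a rational subspace containing $v$. For $v'\in U$ put $\lambda=\pi_i(v')$, $i\in Z$. By polarising $q$, we see that the linear form
\[
m:=\langle\lambda,\pi_i(\cdot)\rangle\in M_\R
\]
is independent of $i\in Z$. Consider the conditions
\begin{equation}
\label{eq:Peak}
\langle\alpha,\lambda\rangle>0\ \text{ for all roots $\alpha$ with }\langle\alpha,y_Z\rangle>0,\qquad
\langle\lambda,y_{Z'}\rangle<\langle\lambda,y_Z\rangle\ \text{ for }Z'\neq Z .
\end{equation}
They hold for $v'=v$, where $\lambda=y_Z$. For the second one, this is the Cauchy--Schwarz inequality for distinct vectors of equal length. The conditions are open and invariant under positive scaling, so they hold for some $v'\in U\cap N$. For this choice, $\lambda\in\Z^r$ is a character of $G_Z$ and dominant for $G$, while $m\in M$ and $m(v)=\langle\lambda,y_Z\rangle$. For large $t$ the weight $\nu=\mu+t\lambda$ is dominant for $G$, and we set
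\[
\xi_t:=x^{-tm}\,[\mu+t\lambda]\in R_+ .
\]

\medskip

{\em Components outside $Z$.} Let $i\in Z'\neq Z$. The weights occurring in $s_\nu$ lie in the convex hull of $W\nu$, and $y_{Z'}$ is dominant. Hence
\[
\deg_v\xi_{t,i}\leq\langle\mu,y_{Z'}\rangle+t\big(\langle\lambda,y_{Z'}\rangle-\langle\lambda,y_Z\rangle\big),
\]
which tends to $-\infty$ by~\eqref{eq:Peak}. Similarly, the continuous function
\[
z\mapsto\max_{w\in W}\langle w\lambda,\pi_i(\operatorname{Re}z)\rangle-m(\operatorname{Re}z)
\]
is negative at $v$. The dimension $s_\nu(1)$ grows polynomially in $t$, so $\xi_{t,i}\to0$ uniformly near $v$.

\medskip

{\em Components in $Z$.} We use the following standard facts, see~\cite[Section 2.6 and Chapter 9]{Hum}. The irreducible module of highest weight $\nu$ is a quotient of the parabolic Verma module for the Levi subgroup $G_Z$, whose character is
\[
s^Z_\nu\cdot\prod_\alpha\big(1+e^{-\alpha}+e^{-2\alpha}+\ldots\big),
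\]
with $\alpha$ as in the definition of $D_Z$. The kernel is generated by highest weight vectors of the weights $\nu-(\langle\nu,\alpha\rangle+1)\alpha$, where $\alpha$ now runs through the simple roots with $\langle\alpha,y_Z\rangle>0$.

Since $s^Z_\nu=e^{t\lambda}s^Z_\mu$, the coefficients of $e^{-t\lambda}s_\nu$ lie between $0$ and those of the series
\[
s^Z_\mu\cdot\prod_\alpha\big(1+e^{-\alpha}+e^{-2\alpha}+\ldots\big),
\]
which does not depend on $t$. By~\eqref{eq:Peak}, $\langle\nu,\alpha\rangle\to\infty$ for these simple roots. So each fixed coefficient agrees with that of the series once $t$ is large.

The terms of the series whose exponent has the maximal product with $y_Z$ are exactly those of $s^Z_\mu$. This gives (i). The series converges absolutely and uniformly near $y_Z$, since $\langle\alpha,y_Z\rangle>0$ for every factor. Dominated convergence gives (ii).
\end{proof}

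\subsubsection{The inductive hypothesis}
We prove Proposition~\ref{prop:Cone} by induction on
\[
\dim G+\rk N+\sharp I .
\]
If $N=0$, then $R=A=\R$ and there is nothing to show.

\medskip

Next, let $N_0$ be the set of all $z\in N$ such that $\pi_i(z)$ is $W$-invariant and independent of $i\in I$. This is a saturated sublattice. Suppose that $N_0\neq0$, and write $N=N_0\oplus N_1$ and $M=M_0\oplus M_1$. Restricting the $\pi_i$ to $N_1$ gives a smaller system, with elements $[\mu]_1$ and cone $C_1=R_1$. For $z_0\in N_0$ the coweight $\pi_i(z_0)$ is central, so
\[
[\mu]=x^{u}\,[\mu]_1\qquad\text{with }u=\langle\mu,\pi_i(\cdot)\rangle|_{N_0}\in M_0 .
\]
Hence $R=\sum_{u\in M_0}x^uR_1$ and $x^uC_1\subseteq C$ for all $u\in M_0$. It follows that $C=R$.

\medskip

We may thus assume $N\neq0$ and $N_0=0$. The conditions defining $N_0$ are linear with rational coefficients, so they have no nonzero real solution either. Consequently, for $v\neq0$ every class has $Z\neq I$ or $G_Z\neq G$. The inductive hypothesis then yields
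\begin{equation}
\label{eq:IH}
R_Z=R_{Z,+}+A\cdot[0]_Z\qquad\text{for every }v\neq0\text{ and every class }Z.
\end{equation}

\subsection{Reduction to finite dimension}
\label{subsec:Lower}

\begin{lemma}
\label{lem:Lower}
Let $v\neq0$ and $0\neq\xi\in R$. Then $\deg_v(\xi+c)<\deg_v\xi$ for some $c\in C$.
\end{lemma}

\begin{proof}
Let $d=\deg_v\xi$, and let $\xi^{(d)}$ be the part of degree $d$. For every class $Z$ we have $\xi^{(d)}|_Z\in R_Z$. So~\eqref{eq:IH} gives
\[
-\xi^{(d)}|_Z=\zeta_Z+p_Z\cdot[0]_Z,\qquad\zeta_Z\in R_{Z,+},\quad p_Z\in A,
\]
and we may take $\zeta_Z$ and $p_Z$ homogeneous of degree $d$. Choose $p\in A$, homogeneous of degree $d$, with $p_Z-p\in A_+$ for all $Z$. Absorbing these differences into $\zeta_Z$, we may assume that $p_Z=p$ for all $Z$. Then
\[
-\xi^{(d)}=p+\sum_Z\zeta_Z\qquad\text{in }A^I .
\]
Each $\zeta_Z$ is a positive combination of elements $x^u[\mu]_Z$ of degree $d$. Replace each of them by $x^u\xi_t$, with $\xi_t$ as in Lemma~\ref{lem:Peak}. The right-hand side becomes an element $c\in C$. By part (i) of that lemma, it has changed only in degrees less than $d$.
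\end{proof}

Fix a finite generating set $\Gamma$ of the $A$-module $R$ with $\Gamma=-\Gamma$.

\begin{lemma}
\label{lem:Push}
Let $v\neq0$ and $\gamma\in\Gamma$. There is $c\in C$ such that $\gamma+c$ is a nonnegative linear combination of elements $x^u\gamma'$ with $\gamma'\in\Gamma$ and $u(v)<0$.
\end{lemma}

\begin{proof}
Choose a basis of $M$ on which $v$ is positive, and let $A'\subseteq A$ be the corresponding polynomial ring. Let $B$ be a Gr\"obner basis of the $A'$-module $R\cap(A')^I$ for a term order refining $\deg_v$. We enlarge $B$ so that $B=-B$. Clearing denominators and applying the division algorithm shows:
\begin{enumerate}
\item[$(*)$] Every $\xi\in R$ is a nonnegative linear combination of elements $x^u\beta$ with $\beta\in B$ and $\deg_v(x^u\beta)\leq\deg_v\xi$.
\end{enumerate}

As $B$ is finite, Lemma~\ref{lem:Lower} provides $\varepsilon>0$ and $c_\beta\in C$ with
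\[
\deg_v(\beta+c_\beta)\leq\deg_v\beta-\varepsilon\qquad\text{for all }\beta\in B .
\]
By $(*)$, the degree of any element of $R$ can then be lowered by at least $\varepsilon$ by adding an element of $C$. Repeating this, we find $c\in C$ with $\deg_v(\gamma+c)$ as negative as we wish.

Now apply $(*)$ to $\gamma+c$, and substitute a fixed expression of each $\beta$ in terms of $\Gamma$. If the degree is negative enough, all exponents which occur satisfy $u(v)<0$. The signs can be absorbed into $\Gamma$.
\end{proof}

The next step is the compactness argument from~\cite{BS}.

\begin{lemma}
\label{lem:Finite}
There is a finite-dimensional subspace $R_0\subseteq R$ with $R=R_0+C$.
\end{lemma}

\begin{proof}
Choose an inner product $(\cdot\,,\cdot)$ on $M_\R$ which is integral on $M$, and use it to identify $N_\R$ with $M_\R$. For a unit vector $v$, fix expressions as in Lemma~\ref{lem:Push} for all $\gamma\in\Gamma$, and let $F_v\subseteq M$ be the finite set of exponents occurring in them. The condition $(u,w)<0$ for all $u\in F_v$ is open in $w$, and it holds for $w=v$.

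By compactness of the unit sphere, there are $\varepsilon,b>0$ with the following property. For every $0\neq w\in M$ there is a $v$ such that
\[
(u,w)\leq-\varepsilon|w|\quad\text{and}\quad|u|\leq b\qquad\text{for all }u\in F_v .
\]
If $|w|>b^2/(2\varepsilon)$, this implies $|w+u|^2<|w|^2$ for all $u\in F_v$.

\medskip

Let $R_0$ be the span of all $x^w\gamma$ with $\gamma\in\Gamma$ and $|w|\leq b^2/(2\varepsilon)$. For longer $w$, multiply the expression of $\gamma+c$ belonging to $v$ by $x^w$. This writes $x^w\gamma+x^wc$ as a nonnegative combination of elements $x^{w'}\gamma'$ with $|w'|<|w|$. By induction on the integer $|w|^2$, every $x^w\gamma$ lies in the convex cone $R_0-C$. Hence $R=R_0-C$, and the claim follows on changing signs.
\end{proof}

\subsection{Positive functionals}
\label{subsec:Funct}
We say that a linear functional $\Lambda\colon R\to\R$ is {\em supported at} $v\in N_\R$ if
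\[
\Lambda(x^u\xi)=e^{u(v)}\Lambda(\xi)\qquad\text{for all }u\in M,\ \xi\in R .
\]

\begin{lemma}
\label{lem:Eigen}
If $C\neq R$, then there is a nonzero functional which is nonnegative on $C$ and supported at some $v\in N_\R$.
\end{lemma}

\begin{proof}
Write the vectors of a basis of $R_0$ as differences of elements of $R_+$, and let $\omega\in R_+$ be the sum of all these elements. By Lemma~\ref{lem:Finite}, for every $\xi\in R$ we have
\begin{equation}
\label{eq:Unit}
t\omega\pm\xi\in C\qquad\text{for all large }t .
\end{equation}
Since $C\neq R$, this forces $-\omega\notin C$. Then $\xi\mapsto\inf\{t\mid t\omega-\xi\in C\}$ is a finite sublinear function with value $1$ at $\omega$. By the Hahn--Banach theorem, the convex set
\[
\mathcal S:=\{\Lambda\colon R\to\R\text{ linear}\mid\Lambda\geq0\text{ on }C,\ \Lambda(\omega)=1\}
\]
is nonempty. By~\eqref{eq:Unit}, it is compact in the topology of pointwise convergence. Also by~\eqref{eq:Unit}, every nonzero functional which is nonnegative on $C$ is positive at $\omega$.

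\medskip

Each $u\in M$ therefore defines a continuous map
\[
\mathcal S\to\mathcal S,\qquad\Lambda\mapsto\Lambda(x^u\,\cdot\,)/\Lambda(x^u\omega).
\]
Let $u_1,\ldots,u_n$ be a basis of $M$. By the Schauder--Tychonoff theorem, the map of $u_1$ has a fixed point. This satisfies $\Lambda(x^{u_1}\cdot\,)=t_1\Lambda$ for some $t_1>0$. The elements of $\mathcal S$ satisfying this equation, with the same $t_1$, form a nonempty compact convex set which is preserved by the maps of all $u\in M$. Continuing with $u_2,\ldots,u_n$, we find $\Lambda\in\mathcal S$ with $\Lambda(x^{u_j}\cdot\,)=t_j\Lambda$ and $t_j>0$ for all $j$. It is supported at the point $v$ given by $u_j(v)=\log t_j$.
\end{proof}

We now use the quadratic form $q$ for the second time. In the next lemma $v=0$ is allowed.

\begin{lemma}
\label{lem:Liouville}
Let $\Lambda$ be supported at $v$ and nonnegative on $R_+$. Then there are constants $c_Z\geq0$, indexed by the classes of $v$, such that
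\[
\Lambda(\xi)=\sum_Zc_Z\cdot\xi|_Z(v)\qquad\text{for all }\xi\in R .
\]
\end{lemma}

\begin{proof}
Let $\fm\subseteq A$ be the maximal ideal of functions vanishing at $v$, so that $\Lambda$ vanishes on $\fm R$. By the Artin--Rees lemma, $R\cap\fm^kA^I\subseteq\fm R$ for some $k\geq1$. The algebra $J=A/\fm^k$ is the algebra of Taylor polynomials at $v$ of order less than $k$. The functional $\Lambda$ descends to the image $\overline R$ of $R$ in $J^I$, and it vanishes on $\fm\overline R$.

The subspace $\overline R$ of the finite-dimensional space $J^I$ is closed. Hence Lemma~\ref{lem:Peak}\,(ii) shows that
\begin{equation}
\label{eq:Limit}
[\mu]_Z/D_Z\in\overline R\qquad\text{and}\qquad\Lambda\big([\mu]_Z/D_Z\big)\geq0
\end{equation}
for every class $Z$ and every $G_Z$-dominant $\mu$. Here we identify functions with their Taylor polynomials.

\medskip

Fix a class $Z$. Let $K$ be the group of unitary matrices in $G_Z$, with its invariant probability measure. Let $\fp$ be the space of Hermitian matrices of the same block shape, with the inner product $\tr(\kappa\kappa')$. We identify $\R^r$ with the diagonal matrices in $\fp$, and write $\rho$ for half the sum of the positive roots of $G_Z$. Weyl's character formula and Harish-Chandra's integral formula~\cite{HC} combine to give
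\begin{equation}
\label{eq:HC}
s^Z_\mu(e^y)=s^Z_\mu(1)\cdot j(y)\cdot\Omega(\mu+\rho,y),\qquad y\in\R^r,
\end{equation}
where
\[
\Omega(\kappa,y):=\int_K\exp\tr\big(\kappa\,gyg^{-1}\big)\,dg
\qquad\text{and}\qquad
j(y):=\prod_{\beta}\frac{\langle\beta,y\rangle/2}{\sinh(\langle\beta,y\rangle/2)},
\]
the product running over the positive roots $\beta$ of $G_Z$.

\medskip

For $\kappa\in\fp$ define $\theta(\kappa)\in J^I$ as follows. Its component at $i\in Z$ is the Taylor polynomial of
\[
v+z\longmapsto\frac{j(\pi_i(z))\cdot\Omega(\kappa,\pi_i(z))}{D_{Z,i}(v+z)}
\]
at $z=0$, and its other components are zero. Then $\theta$ is a polynomial map, invariant under conjugation by $K$. We have $\pi_i(v+z)=y_Z+\pi_i(z)$, with $y_Z$ central for $G_Z$. So~\eqref{eq:HC} gives
\begin{equation}
\label{eq:Theta}
[\mu]_Z/D_Z=[\mu]_Z(v)\cdot\theta(\mu+\rho),\qquad\text{where }\ [\mu]_Z(v)=e^{\langle\mu,y_Z\rangle}s^Z_\mu(1)>0 .
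\end{equation}
The points $\mu+\rho$ are Zariski dense in $\R^r$, and every element of $\fp$ is conjugate to a diagonal matrix. By~\eqref{eq:Limit}, $\theta$ therefore takes all its values in $\overline R$. We obtain a $K$-invariant polynomial
\[
H:=\Lambda\circ\theta\colon\fp\to\R,\qquad\text{with }H(\mu+\rho)\geq0\text{ for all $G_Z$-dominant }\mu .
\]

\medskip

Let $\Delta$ be the Laplacian on $\fp$. Differentiating under the integral gives $\Delta_\kappa\Omega(\kappa,y)=\langle y,y\rangle\,\Omega(\kappa,y)$. Since $\langle\pi_i(z),\pi_i(z)\rangle=q(z)$ for all $i$, and $q$ vanishes at $z=0$, we get
\[
\Delta\theta(\kappa)=q(z)\cdot\theta(\kappa)\in\fm\overline R .
\]
Thus $H$ is harmonic.

Suppose that $H$ has degree $d>0$, and let $H_d$ be its leading form. For every $G_Z$-dominant $\mu\in\Z^r$ we have
\[
H_d(\mu)=\lim_{t\to\infty}t^{-d}H(t\mu+\rho)\geq0,
\]
with $t$ running through the integers. By homogeneity, continuity and $K$-invariance, $H_d\geq0$ on all of $\fp$. But $H_d$ is harmonic and vanishes at the origin, so its mean over the unit sphere is zero. This forces $H_d=0$, a contradiction. Hence $H$ is a nonnegative constant, and we put $c_Z:=H\cdot D_Z(v)\geq0$.

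\medskip

By~\eqref{eq:Theta}, and since $\Lambda$ is supported at $v$, we have $\Lambda(\zeta/D_Z)=H\cdot\zeta(v)$ for all $\zeta\in R_Z$. Taking $\zeta=D_Z\cdot\xi|_Z$ gives $\Lambda(\xi|_Z)=c_Z\cdot\xi|_Z(v)$. Summing over all classes proves the lemma.
\end{proof}

\subsection{Conclusion}
Suppose that $C\neq R$. Lemma~\ref{lem:Eigen} provides a functional $\Lambda\neq0$ which is nonnegative on $C$ and supported at a point. Since both $1$ and $-1$ lie in $C$, Lemma~\ref{lem:Liouville} gives
\[
0=\Lambda(1)=\sum_Zc_Z .
\]
So all $c_Z$ vanish and $\Lambda=0$, a contradiction. This completes the induction, and with it the proofs of Proposition~\ref{prop:Cone} and Theorem~\ref{thm:Main}.\qed

\section{Final remarks}
\label{sec:FinRem}
The variety $X_0$ and the rank three bundle $\CE$ of Section~\ref{sec:Example} are explicit. The complement is not, since its existence rests on a separation argument, and our proof gives no bound for its rank. A complement can be found in finite time by enumerating split bundles and comparing weights. We do not know the least rank of a non-free toric vector bundle with trivial Chern class on a variety without nontrivial nef line bundles. By~\cite{Pay09} it is at least $4$.

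\medskip

Corollary~\ref{coro:Ch2} reduces the existence of complements to a question in degree two, but does not answer that question on every variety. Proposition~\ref{prop:Simplicial} does so for split complements of all line bundles on a simplicial variety. We leave open whether every smooth complete toric variety of positive dimension carries a non-free toric vector bundle with trivial Chern class.

\end{document}
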